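# Harmonic morphisms that are not holomorphic for any Hermitian structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baird and Wood constructed, for every $n\ge5$, full harmonic morphisms $\mathbb R^n\to\mathbb C$ that arise from Hermitian structures but not from Kähler structures. We show that harmonic morphisms $\mathbb R^n\to\mathbb C$ arising from no Hermitian structure exist if and only if $n\ge7$, and we classify all harmonic morphisms $\mathbb R^6\to\mathbb C$. For every $n\ge10$ we give a polynomial submersive example that does not arise from a Hermitian structure on any open set. For $n\le8$ no such example exists, even locally.

## 1. Introduction

Let $\langle\,,\rangle$ be the standard complex bilinear form on $\mathbb C^n$. A map $\varphi$ from an open subset of $\mathbb R^n$ to $\mathbb C$ is a *harmonic morphism* if

$$\Delta\varphi=0,\qquad \langle\nabla\varphi,\nabla\varphi\rangle=0. \tag{1}$$

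It is *full* if it does not factor through the orthogonal projection onto a proper subspace. A *Hermitian structure* is an integrable orthogonal almost complex structure, of either orientation. It is *Kähler* if it is constant. We use the following terms.

- A map $\varphi:\mathbb R^n\to\mathbb C$ *arises from* a Hermitian (or Kähler) structure if $\varphi$ for even $n$, or its pull-back to $\mathbb R^{n+1}$ for odd $n$, is holomorphic for such a structure on the whole space.
- A map is *Hermitian at $x$* if the same holds for a Hermitian structure on some neighbourhood of $x$, respectively $(x,0)$.
- A map is *stably Hermitian at $x$* if, for some $k\ge0$, its pull-back to $\mathbb R^n\times\mathbb R^k$ is Hermitian at $(x,0)$. This is the weakest of these conditions.

### Previous results

Wood [W] proved that every submersive harmonic morphism from a domain of $\mathbb R^4$ to $\mathbb C$ is holomorphic for a Hermitian structure. For $n\le4$, every harmonic morphism $\mathbb R^n\to\mathbb C$ arises from a Kähler structure ([BW1], [W]; see [R]).

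The main theorem of Baird and Wood [BW2] gives, for every $n\ge5$, full harmonic morphisms $\mathbb R^n\to\mathbb C$ that do not arise from Kähler structures. By construction, all of them arise from Hermitian structures. The local representations in [BW2, BW3] also assume a Hermitian structure. Further non-Kähler examples appear in [O] and [R]; see also [ABB] for polynomial harmonic morphisms.

In dimensions five and six, Riedler [R, Theorem 5] proved that homogeneous polynomial harmonic morphisms arise from Kähler structures, provided that they have an "axis of holomorphy" of dimension at least two. A nonzero axis implies that $\partial_v\varphi\equiv0$ for some nonzero $v\in\mathbb C^n$. He notes in [R, §3.2] that he knows no polynomial harmonic morphism without an axis. Borisov, Salamon and Viaclovsky [BSV] classified the Hermitian structures of finite energy on $\mathbb R^6$.

To my knowledge, Wood's theorem had not been extended to any dimension $n\ge5$, and no counterexample was known.

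### New results

**Theorem A.**

1. *For every $n\ge7$ there is a full, submersive, polynomial harmonic morphism $\mathbb R^n\to\mathbb C$ that is not stably Hermitian at $0$. In particular, it arises from no Hermitian structure.*
2. *For every $n\ge10$ there is a full, submersive, polynomial harmonic morphism $\mathbb R^n\to\mathbb C$ that is stably Hermitian at no point. Its $n$ partial derivatives are linearly independent over $\mathbb C$, so it has no nonzero axis of holomorphy.*

**Theorem B.** *For $n\le6$, every harmonic morphism $\mathbb R^n\to\mathbb C$ arises from a Hermitian structure. Up to an orthogonal change of coordinates, the harmonic morphisms $\mathbb R^6=\mathbb C^3\to\mathbb C$ are exactly the maps*

$$\varphi(\zeta,q_1,q_2)=g\big(\zeta,\ \mu_0(\zeta)q_1-\mu_1(\zeta)\bar q_2,\ \mu_0(\zeta)q_2+\mu_1(\zeta)\bar q_1\big), \tag{2}$$

*where $g,\mu_0,\mu_1$ are entire and $\mu_0,\mu_1$ have no common zero. For $n\le6$, every homogeneous polynomial harmonic morphism $\mathbb R^n\to\mathbb C$ arises from a Kähler structure.*

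**Theorem C.** *For $n\le8$, every harmonic morphism from an open set $\Omega\subset\mathbb R^n$ to $\mathbb C$ is Hermitian at all points of a dense open subset of $\Omega$.*

Theorem B needs no growth or submersivity assumption, and its last statement removes Riedler's hypothesis. Maps of the form (2) occur in [BW2], and their Hermitian structures are the warped products of [BSV]. What is new is that there are no other maps.

| Statement | True for | False for |
|---|---|---|
| Every harmonic morphism $\mathbb R^n\to\mathbb C$ arises from a Kähler structure (known) | $n\le4$ | $n\ge5$ |
| Every harmonic morphism $\mathbb R^n\to\mathbb C$ arises from a Hermitian structure | $n\le6$ | $n\ge7$ |
| Every local harmonic morphism is Hermitian on a dense open set | $n\le8$ | $n\ge10$ |

Thus the generic form of Wood's theorem holds on $\mathbb R^{2m}$ exactly when $m\le4$. I do not settle the case $n=9$ of the last row. By Theorem A(1), the dense open set in Theorem C cannot be replaced by all of $\Omega$ when $n=7,8$, even for submersions.

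## 2. Preliminaries

A subspace $E\subset\mathbb C^n$ is *null* if $E\subset E^\perp$, and *coisotropic* if $E^\perp\subset E$. We write $\nabla_XY$ for the ordinary directional derivative. Polynomials on $\mathbb R^n$ are extended to $\mathbb C^n$, where a coordinate $q$ and its conjugate $\bar q$ become independent variables.

We identify an almost Hermitian structure on a domain of $\mathbb R^{2m}$ with its field $T$ of $(0,1)$-spaces, which is an arbitrary smooth field of null $m$-planes in $\mathbb C^{2m}$. The structure is Hermitian when $T$ is involutive. A function $\varphi$ is holomorphic when $d\varphi|_T=0$, or equivalently $\nabla\varphi\in T$.

**Lemma 1.** *Let $T$ be a Hermitian structure. Then $\nabla_XY\in T$ for all sections $X,Y$ of $T$. A $T$-holomorphic polynomial is constant on each complex affine space $x+T_x$.*

*Proof.* For sections of $T$, the form $\langle\nabla_XY,Z\rangle$ is symmetric in $X,Y$ and skew in $Y,Z$, so it vanishes. Hence $\nabla_XY\in T^\perp=T$. If $\nabla^k\varphi$ vanishes on $T$, differentiating along $T$ now shows that $\nabla^{k+1}\varphi$ does too. Apply Taylor's formula. ∎

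Call $P_1,\dots,P_k$ an *orthogonal family* if $\Delta P_i=0$ and $\langle\nabla P_i,\nabla P_j\rangle=0$ for all $i,j$. By the chain rule, every holomorphic function of such a family is a harmonic morphism (compare [BW2], [GS]).

**Lemma 2.** *Let $P_1,\dots,P_k$ be nonconstant polynomials, $k\ge2$, and put $\varphi=P_1(1+P_1P_2\cdots P_k)$.*

1. *If $\varphi$ is holomorphic for a Hermitian structure on an open set, then so is every $P_i$.*
2. *If $v\in\mathbb C^n$ and $\partial_v\varphi\equiv0$, then $\partial_vP_i\equiv0$ for every $i$.*
3. *If $dP_1$ never vanishes and the $dP_i$ are independent wherever $P_1\ne0$, then $d\varphi$ never vanishes.*

*Proof.* Suppose $\varphi$ is constant on a complex line through a point where $\varphi P_2\cdots P_k\neq0$. The polynomial factors of a nonzero constant are constant. So $1+P_1\cdots P_k$ is constant on the line, and then so is each $P_i$. Such points are dense, which gives (2) and, with Lemma 1, also (1).

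For (3), note that $d\varphi=dP_1$ where $P_1=0$, and that the polynomial $p_1+p_1^2p_2\cdots p_k$ has no critical point. ∎

By (1), a harmonic morphism with nowhere vanishing differential is a submersion.

## 3. Proof of Theorem A

### 3.1. Dimensions $n\ge7$

Write $\mathbb R^n=\mathbb C^2\times\mathbb R^l$ with coordinates $(\zeta_1,\zeta_2,x)$, where $l\ge3$. Put $\tau=\zeta_2/\zeta_1$, $\sigma=\sum_{j=1}^{l-2}\tau^{2j}$ and

$$a(\zeta)=\zeta_1^{2l-4}\big(1-\sigma,\ i(1+\sigma),\ 2\tau,\ \dots,\ 2\tau^{l-2}\big),\qquad h=\langle a(\zeta),x\rangle .$$

The map $a$ is a homogeneous polynomial with $\langle a,a\rangle=0$, and it is nonzero where $\zeta_1\neq0$. Its components are linearly independent, so its values span $\mathbb C^l$. For $l=3$, the function $h$ is a known cubic; see [R, §3.1].

The functions $\zeta_1,\zeta_2,h$ form an orthogonal family, and no nonzero real direction annihilates all three. By Lemma 2,

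$$\varphi=\zeta_1(1+\zeta_1\zeta_2h)$$

is a full submersive harmonic morphism.

Suppose that its pull-back to $\mathbb R^{n+k}$ is holomorphic for a Hermitian structure $T$ near $0$. By Lemma 2, $T$ contains $\nabla\zeta_1,\nabla\zeta_2,\nabla h$. It therefore contains the vector $a(\zeta)=\nabla h-\sum h_{\zeta_i}\nabla\zeta_i$.

Evaluate at $(\varepsilon\zeta,0)$, use homogeneity, and let $\varepsilon\to0$. This gives $a(\zeta)\in T_0$ for every $\zeta$. Hence the null space $T_0$ contains $\mathbb C^l$, which is absurd.

### 3.2. Dimensions $n\ge10$

**Construction.** Use coordinates $t,z_0,z_1,z_2,z_3$ on $\mathbb R^{10}=\mathbb C^5$. For a parameter $s\in\mathbb C$, define

$$\xi_4=s,\qquad \xi_i=z_i+t\xi_{i+1}\quad(i=3,2,1,0),$$

$$\Phi_s=\bar t-\sum_{i=0}^3\bar z_i\,\xi_{i+1}-\det\begin{pmatrix}\xi_0&\xi_1&\xi_2\\ \xi_1&\xi_2&\xi_3\\ \xi_2&\xi_3&\xi_4\end{pmatrix}.$$

Since $\xi_{i+1}$ does not involve $z_i$, we have $\Delta\Phi_s=-4\sum\partial\xi_{i+1}/\partial z_i=0$. Also,

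$$\langle\nabla\Phi_s,\nabla\Phi_s\rangle=4E\Phi_s,\qquad\text{where }E=\partial_t-\sum_{i=0}^3\xi_{i+1}\partial_{z_i}.$$

Now $E\xi_4=0$ and $E\xi_i=tE\xi_{i+1}$, so $E$ annihilates every $\xi_i$. It also annihilates $\bar t$ and the $\bar z_i$. Thus $E\Phi_s=0$, and every $\Phi_s$ is a harmonic morphism.

The matrix $(\xi_{i+j})$ is affine in $s$, and the coefficient of $s$ is the rank-one matrix $(t^{2-i}t^{2-j})$. Its determinant is therefore affine in $s$. So

$$\Phi_s=F_0+sG,\qquad G=-(t^3\bar z_0+t^2\bar z_1+t\bar z_2+\bar z_3)-g(t,z)$$

for a polynomial $g$. Comparing powers of $s$ in (1) shows that $F_0,G$ is an orthogonal family. The polynomial $F_0$ does not involve $\bar z_3$, and

$$F_0|_{t=0}=\bar t-\bar z_0z_1-\bar z_1z_2-\bar z_2z_3+z_0z_3^2-2z_1z_2z_3+z_2^3. \tag{3}$$

For $n=10+l$ with $l\ge0$, add real coordinates $r_1,\dots,r_l$ and put

$$F=F_0+\sum_{j=1}^l r_jG^j-\tfrac14tS,\qquad S=\sum_{j=1}^lG^{2j}.$$

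The pair $t,G$ is an orthogonal family, so $\Delta F=0$. For some function $\lambda$,

$$\nabla F=\nabla F_0+\lambda\nabla G-\tfrac14S\,\nabla t+\sum_j G^j\nabla r_j .$$

Since $\langle\nabla t,\nabla F_0\rangle=2$, we get $\langle\nabla F,\nabla F\rangle=-S+S=0$. Also $\langle\nabla F,\nabla G\rangle=0$. The differentials $dF,dG$ are everywhere independent, because $F_{\bar t}=1$, $G_{\bar t}=0$ and $G_{\bar z_3}=-1$. Hence

$$\boxed{\ \varphi=F+F^2G\ }$$

is a polynomial submersive harmonic morphism on $\mathbb R^n$.

**It is nowhere stably Hermitian.** Suppose that its pull-back is holomorphic for a Hermitian structure $T$ on a nonempty open subset of $\mathbb R^{n+k}$. By Lemma 2, $X=\frac12\nabla F$ and $Y=-\frac12\nabla G$ are sections of $T$. The linear map $\pi=(dt,dz_0,\dots,dz_3)$ satisfies

$$\pi X=(1,*,*,*,*),\qquad \pi Y=(0,t^3,t^2,t,1).$$

By Lemma 1, $\nabla_XY$, $\nabla_X\nabla_XY$ and $\nabla_X\nabla_X\nabla_XY$ are sections of $T$. Since $Xt=1$, their images under $\pi$ are the first three $t$-derivatives of $\pi Y$. Thus $\pi(T_x)=\mathbb C^5$.

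Consequently $x+T_x$ contains an affine $4$-space on which $t=0$ and $z_0,\dots,z_3$ are coordinates. On this space $\bar t,\bar z_i,r_j$ are affine functions of $z$, and $F,G$ are constant by Lemma 1. But (3) then shows that $F$ has cubic part $z_0z_3^2-2z_1z_2z_3+z_2^3$ there. This is a contradiction.

**Its partial derivatives are independent.** Let $v\in\mathbb C^n$ satisfy $\partial_v\varphi\equiv0$. Then $\partial_vF=\partial_vG=0$ by Lemma 2. The coefficient of $\bar z_2$ in $\partial_vG$ gives $dt(v)=0$. Hence

$$0=\partial_vF=\partial_vF_0+\sum_j dr_j(v)G^j.$$

Considering the degree in $\bar z_3$ gives $dr_j(v)=0$ for all $j$. The eight partial derivatives of (3) are linearly independent, so $v$ is a multiple of $\partial_{\bar z_3}$. Finally, $\partial_vG=0$ gives $v=0$. In particular $\varphi$ is full. ∎

## 4. Nilpotent Hessians in at most six variables

Theorems B and C rest on the following result.

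**Proposition 3.** *Let $u$ be holomorphic on an open subset of $\mathbb C^d$, $d\le6$. Suppose that its Hessian $N$ is nilpotent, of constant Jordan type. Define the distribution $D$ by*

$$D^\perp=\sum_{k\ge1}\big(\ker N^k\cap\operatorname{im}N^k\big).$$

*Then $ND\subset D^\perp\subset D$, and $\nabla_XY\in D$ for all sections $X,Y$ of $D$.*

*Proof.* By adding variables on which $u$ does not depend, we may assume $d=6$.

**Step 1: frames.** Similar complex symmetric matrices are orthogonally similar [G, Ch. XI]. So $N$ takes values in one $O(6,\mathbb C)$-orbit. Locally there is therefore a holomorphic frame made of mutually orthogonal blocks, where a block $a=(a_0,\dots,a_{p-1})$ of size $|a|=p$ satisfies

$$Na_i=a_{i-1}\quad(a_{-1}=0),\qquad\langle a_i,a_j\rangle=\delta_{i+j,p-1}.$$

The space $D$ is spanned by the $a_i$ with $2i\le|a|-1$, and $D^\perp$ by those with $2i<|a|-1$. This gives $ND\subset D^\perp\subset D$.

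Let $C=\nabla^3u$ and $Q=\nabla^4u$, which are totally symmetric. For frame vectors $Y,Z$ put $\Gamma_X(Y,Z)=\langle\nabla_XY,Z\rangle$, which is skew in $Y,Z$. We must show that

$$\Gamma_X(Y,Z)=0\quad\text{for frame vectors }X,Y\in D,\ Z\in D^\perp. \tag{4}$$

In Steps 1–3 the blocks $a,b,c$ need not be distinct. Differentiating $Na_i=a_{i-1}$ gives

$$C(X,a_i,b_j)=\Gamma_X(a_{i-1},b_j)-\Gamma_X(a_i,b_{j-1}).$$

Telescoping yields, for every $X$,

$$\sum_{i+j=m}C(X,a_i,b_j)=0\qquad\text{if }m<\min(|a|,|b|), \tag{$5_m$}$$

$$\Gamma_X(a_i,b_j)=-\sum_{l=0}^iC(X,a_l,b_{i+j+1-l})\qquad\text{if }i+j+1<|b|. \tag{6}$$

**Step 2: components of low degree.** The *degree* of $C(a_i,b_j,c_k)$ is $i+j+k$.

**(i)** By $(5_0)$ and $(5_1)$, we have $C(\cdot,a_0,b_0)=0$ and $C(\cdot,a_0,a_1)=0$. So all components of degree at most $1$ vanish.

**(ii)** The remaining components of degree $2$ have the form $C(a_1,b_1,c_0)$. This vanishes if $|a|,|b|\ge3$, by $(5_2)$. It also vanishes if $|c|\ge2$, because by $(5_1)$ any two of $C(a_1,b_1,c_0)$, $C(a_1,b_0,c_1)$, $C(a_0,b_1,c_1)$ have sum zero.

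**(iii)** Let $|a|\ge3$. By (i), $(5_1)$ and $(5_2)$, the possibly nonzero components of degree $3$ on the blocks $(a,a,b)$ are

$$C(a_2,a_1,b_0)=\tau,\qquad C(a_2,a_0,b_1)=-\tau,\qquad C(a_1,a_1,b_1)=2\tau .$$

The last two occur only if $|b|\ge2$. If $|a|\ge4$, then $(5_3)$ with $X=b_0$ gives $\tau=0$. If $|b|\ge3$, then $(5_2)$ for $a,b$ with $X=a_1$ gives $3\tau=0$.

**(iv)** Let $|a|\ge5$, and write $C_{ijk}=C(a_i,a_j,a_k)$. The relations $(5_m)$ give

$$C_{211}=2C_{220}+C_{211}=0,$$
$$2C_{320}+C_{311}=C_{320}+C_{221}=2C_{311}+C_{221}=0 .$$

So all $C_{ijk}$ of degree at most $5$ vanish. In degree $6$, the relations $(5_2),(5_3),(5_4)$ leave

$$C_{420}=\alpha,\quad C_{411}=-2\alpha,\quad C_{321}=\beta,\quad C_{330}=-\beta,\quad C_{222}=-2(\alpha+\beta). \tag{7}$$

If $|a|=6$, then $(5_5)$ with $X=a_1$ also gives $\beta=2\alpha$.

**Step 3: reduction to four components.** Take $X,Y,Z$ as in (4), with $Y\ne Z$. Write $\{Y,Z\}=\{a_i,b_j\}$ with $|a|\le|b|$. Then $2(i+j)<|a|+|b|-2$, so (6) applies. Thus $\pm\Gamma_X(Y,Z)$ is a sum of components of $C$ on the blocks of $X,Y,Z$. Their degree $\delta$ is one more than the sum of the indices of $X,Y,Z$. The case $\delta=1$ is covered by (i), and the other cases are as follows.

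- *$\delta=2$.* One of the three blocks has size at least $3$. By (ii), the components vanish unless the three sizes are $3,2,1$.
- *$\delta\ge3$, and all blocks of $N$ have size at most $4$.* Since $d=6$ and $Y\ne Z$, exactly two of the vectors have index $1$, and $\delta=3$. Then (iii) gives vanishing, unless $X=Y$ lies in a block of size $3$ and $Z$ lies in a block of size $2$.
- *$\delta\ge3$, and $N$ has a block $a$ of size $5$ or $6$.* If all three vectors lie in $a$, then (iv) leaves only $\Gamma_{a_2}(a_1,a_2)=\frac12C_{222}$. Otherwise the Jordan type is $(5,1)$. By (i) we may assume that exactly one vector lies in the block of size $1$. Then $\delta\le4$, and (iii) covers $\delta=3$.

It remains to prove that the following components vanish. From now on, blocks are named $a,b,c$ in decreasing order of size.

- In type $(3,2,1)$: $\sigma=C(a_1,b_1,c_0)$ and $\tau=C(a_2,a_1,b_0)$.
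- In type $(5,1)$: $\mu=C(a_1,a_3,b_0)$. Here $C(a_2,a_2,b_0)=-2\mu$ by $(5_4)$.
- In types $(5,1)$ and $(6)$: $C_{222}$.

**Step 4: $\sigma=\tau=\mu=0$.** Let $v$ be a section of $\ker N$. By (i), $C(v,v,\cdot)=0$, and hence $\nabla_vv\in\ker N$. Suppose that $C(\cdot,X,Y)$ vanishes identically on $\ker N$. Differentiate $C(v,v,Y)=0$ along $X$, and $C(v,X,Y)=0$ along $v$. Both give $Q(v,v,X,Y)$, so

$$2C(v,\nabla_Xv,Y)=C(v,\nabla_vX,Y)+C(v,X,\nabla_vY). \tag{8}$$

Below, $*$ denotes a coefficient whose value is irrelevant, and all values of $\Gamma$ come from (6) and skew-symmetry.

*Type $(3,2,1)$.* We have $C(c_0,a_1,W)=\sigma\langle W,b_0\rangle+*\langle W,a_0\rangle$. Moreover,

$$\Gamma_{a_1}(c_0,b_0)=-\sigma,\qquad \Gamma_{a_1}(c_0,a_0)=\Gamma_{c_0}(a_1,b_0)=\Gamma_{c_0}(a_1,a_0)=0.$$

So (8) with $v=c_0$ and $X=Y=a_1$ reads $-2\sigma^2=0$.

With $\sigma=0$, we have $C(b_0,b_1,W)=0$ and

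$$\begin{aligned}C(b_0,a_1,W)&=\tau\langle W,a_0\rangle,\\ C(W,a_1,b_1)&=2\tau\langle W,a_1\rangle+*\langle W,a_0\rangle+*\langle W,b_0\rangle,\\ C(W,a_1,a_1)&=*\langle W,a_0\rangle+*\langle W,b_0\rangle .\end{aligned}$$

Both $\nabla_{a_1}b_0$ and $\nabla_{b_1}b_0$ are orthogonal to $a_0$ and $b_0$. Differentiating $C(b_0,a_1,b_1)=0$ along $a_1$ gives

$$-Q(b_0,a_1,a_1,b_1)=2\tau\,\Gamma_{a_1}(b_0,a_1)+\tau\,\Gamma_{a_1}(b_1,a_0)=-2\tau^2-3\tau^2 .$$

Differentiating $C(b_0,a_1,a_1)=0$ along $b_1$ gives

$$-Q(b_0,a_1,a_1,b_1)=2\tau\,\Gamma_{b_1}(a_1,a_0)=-2\tau^2 .$$

Hence $\tau=0$.

*Type $(5,1)$.* With $v=b_0$, we have

$$\begin{aligned}C(v,a_1,W)&=\mu\langle W,a_1\rangle+*\langle W,a_0\rangle,\\ C(v,a_2,W)&=-2\mu\langle W,a_2\rangle+*\langle W,a_1\rangle+*\langle W,a_0\rangle.\end{aligned}$$

The products of $\nabla_{a_1}v$ with $a_0,a_1,a_2$ are $0,0,-\mu$, and so are those of $\nabla_va_1$. The products of $\nabla_va_2$ with $a_0,a_1$ are $0,\mu$. So (8) with $X=a_1$ and $Y=a_2$ reads $4\mu^2=2\mu^2+\mu^2$. Hence $\mu=0$.

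**Step 5: $C_{222}=0$.** Since $\Delta u=\operatorname{tr}N=0$, we have $\Delta N=0$. Applying $\Delta$ to $\operatorname{tr}N^k=0$ gives

$$\sum_{i+j=k-2}\theta_{ij}=0,\qquad\text{where }\theta_{ij}=\sum_{l=1}^6\operatorname{tr}\big(N^i(\partial_lN)N^j(\partial_lN)\big)=\theta_{ji}.$$

The components lying entirely in a block of size $p$ contribute

$$\sum_{r,s,t}C_{rst}\,C_{p-1-i-r,\ p-1-j-s,\ p-1-t}$$

to $\theta_{ij}$, where terms with a negative index are omitted.

In type $(5,1)$, take $k=2$. Components on $(a,a,b)$ enter $\theta_{00}$ in pairs whose degrees add up to $8$. They contribute nothing, since those of degree at most $4$ vanish. Components with two entries in $b$ vanish by (i). By (iv),

$$0=\theta_{00}=6\alpha^2+6\beta^2+12\alpha\beta+4(\alpha+\beta)^2=10(\alpha+\beta)^2 .$$

Thus $C_{222}=0$.

In type $(6)$, take $k=5$, which gives $\theta_{30}+\theta_{21}=0$. The degrees in each product add up to $12$, so only the components (7), with $\beta=2\alpha$, contribute. Grouping the terms by $r$, we find

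$$\theta_{30}=(16+16+16)\alpha^2,\qquad\theta_{21}=(-4-14-14-4)\alpha^2 .$$

So $12\alpha^2=0$, and again $C_{222}=0$. ∎

## 5. Proof of Theorem C

We apply Proposition 3 to the complexified level sets of $\varphi$. The relation used below between nilpotent Hessians and a Hamilton–Jacobi equation appears in Zhao [Z].

**Proposition 4.** *Let $4\le n\le8$, and let $\varphi$ be a holomorphic solution of (1) near a point of $\mathbb C^n$ where $d\varphi\neq0$. On a neighbourhood of that point, outside a proper analytic subset, there is a holomorphic coisotropic distribution $\mathcal D\subset\ker d\varphi$ with $\nabla_{\mathcal D}\mathcal D\subset\mathcal D$. Its leaves are thus open pieces of affine subspaces on which $\varphi$ is constant.*

*Proof.* Choose linear coordinates $(t,w,y)\in\mathbb C\times\mathbb C\times\mathbb C^{n-2}$ in which the metric is $2\,dt\,dw+\langle dy,dy\rangle$ and $\varphi_w\ne0$. The level set $\varphi=c$ is a graph $w=U(t,y)$, where $U$ depends holomorphically on $c$. Let $\nabla U$ and $N$ be the gradient and Hessian of $U$ in $y$. Fix $c$ and put

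$$\rho=w-U,\qquad \nu=\nabla\rho=\partial_t-U_t\,\partial_w-\nabla U .$$

The function $\langle\nu,\nu\rangle$ is independent of $w$ and vanishes on $\rho=0$. So it vanishes identically, that is,

$$U_t=\tfrac12\langle\nabla U,\nabla U\rangle. \tag{9}$$

Write $\varphi-c=\lambda\rho$ with $\lambda\ne0$. Dividing $\langle\nabla\varphi,\nabla\varphi\rangle=0$ by $\rho$ shows that $\langle\nabla\lambda,\nu\rangle=0$ on $\rho=0$. Then $\Delta\varphi=0$ gives $\operatorname{tr}N=0$.

The field $\nu$ is tangent to the level set. Differentiating (9) gives

$$\nabla_\nu\nu=0,\qquad \nu(\nabla U)=0,\qquad\nu(N)=N^2 .$$

Hence $\nu(\operatorname{tr}N^k)=k\operatorname{tr}N^{k+1}$, so all these traces vanish and $N$ is nilpotent. Its Jordan type is constant outside a proper analytic subset of $(t,y,c)$-space. There, Proposition 3 provides $D$, depending holomorphically on $(t,y,c)$. Along an integral curve of $\nu$ we have $N(s)=N(0)(1-sN(0))^{-1}$, so $D$ is constant along that curve.

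For $Y\in\mathbb C^{n-2}$, let $\hat Y=Y+\langle\nabla U,Y\rangle\partial_w$. These vectors, together with $\nu$, span $\ker d\varphi=\nu^\perp$. They satisfy $\langle\hat Y,\hat Z\rangle=\langle Y,Z\rangle$ and

$$\nabla_{\hat Y}\nu=-\widehat{NY},\qquad\nabla_{\hat Y}\hat Z=\widehat{\nabla_YZ}+\langle NY,Z\rangle\,\partial_w,\qquad \nabla_\nu\hat Z=\widehat{\nu(Z)} . \tag{10}$$

Put $\mathcal D=\mathbb C\nu\oplus\hat D$. Then $\mathcal D^\perp=\mathbb C\nu\oplus\widehat{D^\perp}\subset\mathcal D$. Proposition 3 and (10) give $\nabla_{\mathcal D}\mathcal D\subset\mathcal D$. ∎

We record three consequences of this proof for use in §6.

**(a)** We have $\nabla\varphi\in\mathcal D^\perp$. If $n=6$, then $\dim\mathcal D^\perp=3$ exactly when $N$ has type $(4)$ or $(2,2)$.

**(b)** By (10), the Hessian form of $\varphi$ restricted to $\ker d\varphi$ has the same rank as $N$.

**(c)** If $n=6$ and $N$ has type $(2,2)$, then $\mathcal D$ is locally constant on each level set. Indeed, $D=D^\perp=\ker N=\operatorname{im}N$ is spanned by $a_0,b_0$. By (i) and (ii), $\Gamma_X(a_0,b_0)=-C(X,a_0,b_1)=0$ for every $X$. So $D$ is constant in $y$, and (10) applies.

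**Proof of Theorem C.** By pulling back if $n$ is odd, we may assume that $n$ is even. The case $n=2$ is classical. We may also assume that $\Omega$ is connected and $\varphi$ is nonconstant.

Since $\varphi$ is real analytic, it extends locally to a holomorphic solution of (1). A proper complex analytic subset meets $\mathbb R^n$ in a nowhere dense set. So Proposition 4 applies near each point of a dense open subset of $\Omega$.

The bundle $\mathcal D/\mathcal D^\perp$ is nondegenerate of even rank. On a small transversal to the leaves, choose a holomorphic field $T$ of maximal null subspaces with $\mathcal D^\perp\subset T\subset\mathcal D$. Extend $T$ to be constant on each leaf. Then $T$ is involutive and $d\varphi|_T=0$. Restricting holomorphic vector fields to real points preserves brackets. Hence $T$ restricts to a Hermitian structure for which $\varphi$ is holomorphic. ∎

## 6. Proof of Theorem B

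A harmonic function on $\mathbb R^n$ extends to an entire function on $\mathbb C^n$. Let $\varphi$ be a nonconstant entire solution of (1), with $n=4$ or $6$. Choose a connected open set $V\subset\mathbb C^n$ on which $\mathcal D$ is defined, and put $P_x=\mathcal D_x^\perp$.

By analytic continuation, $\varphi$ is constant on the whole affine space $x+\mathcal D_x$. If $\varphi(x)\ne\varphi(x')$, the two affine spaces are disjoint, so $\mathcal D_x+\mathcal D_{x'}\ne\mathbb C^n$. By continuity,

$$P_x\cap P_{x'}\neq0\qquad\text{for all }x,x'\in V. \tag{11}$$

### 6.1. Dimension four

The null $2$-planes in $\mathbb C^4$ form two disjoint families, each parametrized by $\mathbb P^1$. Distinct planes of one family meet only in $0$. So (11) forces $P_x$ to be constant, whether its dimension is $1$ or $2$. By (a), **the gradients of an entire solution on $\mathbb C^4$ span a null subspace.** This recovers the known result for $n\le4$.

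### 6.2. A constant null direction in dimension six

**Lemma 5.** *If $n=6$, there is a null vector $v\ne0$ with $\partial_v\varphi\equiv0$.*

*Proof.* It suffices to find a null vector $v\neq0$ that lies in $\mathcal D_x$ for all $x$ in some nonempty open set.

If $\dim P_x=1$, this follows from (11). If $\dim P_x=2$, the $P_x$ define pairwise intersecting lines on the projective null quadric. Either these lines have a common point, which gives $v$, or they lie in one plane. In the latter case the plane contains three distinct lines of the quadric, so it lies in the quadric. The corresponding null $3$-space contains every $P_x$, and is therefore contained in every $\mathcal D_x$.

Now let $\dim P_x=3$, so that $N$ has type $(4)$ or $(2,2)$. Choose affine coordinates $(z,z')\in\mathbb C^3\times\mathbb C^3$, centred in $V$, in which the metric is $dz\cdot dz'$ and $\mathcal D_0=\{z'=0\}$. The nearby leaves lie in the planes

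$$A_b=\{z'=b+m(b)\times z\},$$

where $m$ is holomorphic near $0\in\mathbb C^3$. On $A_b$, the function $\varphi$ has the value $\psi(b)=\varphi(0,b)$, and $d\psi\ne0$.

If $m$ takes values in a line $m_0+\mathbb Ce$, then $v=(e,m_0\times e)$ works. We may therefore assume that $m$ is nonconstant, and we will show that its image lies in a line. Put

$$q(b,b')=(m(b)-m(b'))\cdot(b-b').$$

If $m(b)\ne m(b')$ and $q(b,b')=0$, then $A_b$ meets $A_{b'}$. Therefore

$$q(b,b')=0\quad\Longrightarrow\quad m(b)=m(b')\ \text{ or }\ \psi(b)=\psi(b'). \tag{12}$$

*Claim 1. In type $(4)$, the function $q(b,\cdot)$ does not vanish identically on the germ at $b$ of the surface $\{\psi=\psi(b)\}$.*

After the isometry $z'\mapsto z'-b-m(b)\times z$, we may assume $b=0$ and $m(0)=0$. Put $c=\nabla\psi(0)$, $L=dm_0$ and $Kz'=c\times Lz'$. Up to terms of third order,

$$\varphi(z,z')=\psi(z')-z\cdot Kz'.$$

Harmonicity gives $\operatorname{tr}K=0$. Since $K$ maps into $c^\perp$, its restriction to $c^\perp$ is also traceless.

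If the claim fails, then $Lz'\cdot z'=0$ for $z'\in c^\perp$, and hence $Kz'\times z'=0$ there. So $K|_{c^\perp}$ is scalar, and therefore zero. The Hessian of $\varphi$ on $\ker d\varphi=\mathbb C^3\times c^\perp$ then has rank at most $2$. This contradicts (b).

*Claim 2. On a smaller open set, $m=\gamma\circ\eta$, where $\eta$ is a submersion to $\mathbb C$ with connected fibres and $\gamma$ is an embedded curve. Near each $b$, the zero set of $q(b,\cdot)$ lies in $\{\eta=\eta(b)\}$.*

In type $(2,2)$, take $\eta=\psi$ and use (c) and (12). In type $(4)$, each irreducible component of the germ of $\{q(b,\cdot)=0\}$ at $b$ is a surface. By (12) and Claim 1, it lies in $\{m=m(b)\}$. So $m$ has generic rank one, and the claim follows.

Now consider the holomorphic function

$$b'\longmapsto\frac{\gamma(\eta(b))-\gamma(\eta(b'))}{\eta(b)-\eta(b')}\cdot(b-b').$$

It vanishes at $b$, and near $b$ its zero set lies in the smooth surface $\{\eta=\eta(b)\}$. It therefore vanishes on that surface, where it equals $\dot\gamma(\eta(b))\cdot(b-b')$. Thus each fibre $\{\eta=s\}$ is an open subset of an affine plane

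$$S_s=\{b:\dot\gamma(s)\cdot b=\beta(s)\}.$$

In type $(2,2)$, the level sets of $\varphi$ are then locally the hyperplanes $\dot\gamma(s)\cdot(z'-\gamma(s)\times z)=\beta(s)$. This contradicts (b), so the type is $(4)$.

By analytic continuation, $\varphi$ is constant on $A_{s,b}=\{z'=b+\gamma(s)\times z\}$ for *every* $b\in S_s$. Suppose that $\gamma$ does not lie in a line. Choose $s,s'$ such that $e=\gamma(s)-\gamma(s')$ is not a multiple of $\dot\gamma(s')$, and choose $b$ with $\eta(b)=s$. There is then a point $b'\in S_{s'}$ with $e\cdot b'=e\cdot b$.

Every plane $A_{s,b''}$ with $b''\in S_s$ and $e\cdot b''=e\cdot b$ meets $A_{s',b'}$. So $\varphi$ is constant on the union of these planes, which is an affine space of dimension at least $4$ through $(0,b)$. The Hessian on the $5$-space $\ker d\varphi$ therefore vanishes on a hyperplane, and has rank at most $2$. This again contradicts (b). ∎

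### 6.3. The classification

The real and imaginary parts of $v$ are orthogonal and have equal length. They give an orthogonal splitting $\mathbb R^6=\mathbb C\times\mathbb R^4$, with coordinates $(\zeta,x)$, in which $\varphi_{\bar\zeta}=0$. Thus $\varphi$ is an entire function on $\mathbb C\times\mathbb C^4$, and each $\varphi(\zeta,\cdot)$ satisfies (1). By §6.1, the space

$$E(\zeta)=\operatorname{span}\{\nabla_x\varphi(\zeta,x):x\in\mathbb C^4\}$$

is null.

Let $k\le2$ be its maximal dimension. Outside a discrete set, $E(\zeta)$ is spanned by $k$ entire vector functions $\nabla_x\varphi(\zeta,x_i)$. Cancelling the common zeros of their Plücker coordinates gives a holomorphic family of null $k$-planes over all of $\mathbb C$. Each null line lies in a unique null $2$-plane of each family. In every case we therefore obtain a holomorphic family of null $2$-planes $W(\zeta)\supset E(\zeta)$.

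Choose orthonormal complex coordinates $q_1,q_2$ on $\mathbb R^4$ with the appropriate orientation. The planes of the relevant family are then spanned by the $x$-gradients of

$$w_1=\mu_0q_1-\mu_1\bar q_2,\qquad w_2=\mu_0q_2+\mu_1\bar q_1,\qquad[\mu_0:\mu_1]\in\mathbb P^1 .$$

The map $W:\mathbb C\to\mathbb P^1$ is given by entire functions $\mu_0,\mu_1$ with no common zero. The map $(\zeta,w_1,w_2):\mathbb C\times\mathbb C^4\to\mathbb C^3$ is a surjective submersion. Its fibres are translates of $W(\zeta)=W(\zeta)^\perp$, and $\varphi$ is constant on them. This proves (2).

Conversely, $\zeta,w_1,w_2$ form an orthogonal family on $\mathbb R^6$ with everywhere independent differentials. So every map (2) is a harmonic morphism. The common kernel of the three differentials is an involutive field of null $3$-planes. It is thus a Hermitian structure on all of $\mathbb R^6$ for which $\varphi$ is holomorphic. The case $n=5$ follows by pulling back to $\mathbb R^6$.

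Finally, if $\varphi$ is a homogeneous polynomial, then $E(\lambda\zeta)=E(\zeta)$ for all $\lambda\neq0$. So $\mu_0,\mu_1$ can be taken constant, and the structure is Kähler. ∎

## References

[ABB] R. Ababou, P. Baird, J. Brossard, *Polynômes semi-conformes et morphismes harmoniques*, Math. Z. 231 (1999).

[BW1] P. Baird, J. C. Wood, *Bernstein theorems for harmonic morphisms from $\mathbb R^3$ and $S^3$*, Math. Ann. 280 (1988).

[BW2] P. Baird, J. C. Wood, *Hermitian structures and harmonic morphisms in higher dimensional Euclidean spaces*, Internat. J. Math. 6 (1995); arXiv:dg-ga/9410005.

[BW3] P. Baird, J. C. Wood, *Weierstrass representations for harmonic morphisms on Euclidean spaces and spheres*, arXiv:dg-ga/9512010.

[BSV] L. Borisov, S. Salamon, J. Viaclovsky, *Twistor geometry and warped product orthogonal complex structures*, arXiv:0905.3662.

[G] F. R. Gantmacher, *The Theory of Matrices*, Vol. II, Chelsea, 1959.

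[GS] S. Gudmundsson, A. Sakovich, *Harmonic morphisms from the classical compact semisimple Lie groups*, Ann. Global Anal. Geom. 33 (2008).

[O] Y.-L. Ou, *Complete lifts of harmonic maps and morphisms between Euclidean spaces*, arXiv:dg-ga/9511003.

[R] O. Riedler, *Polynomial harmonic morphisms and eigenfamilies on spheres*, arXiv:2310.19565.

[W] J. C. Wood, *Harmonic morphisms and Hermitian structures on Einstein 4-manifolds*, Internat. J. Math. 3 (1992), 415–439.

[Z] W. Zhao, *Hessian nilpotent polynomials and the Jacobian conjecture*, arXiv:math/0409534.
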